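# Many positive solutions, one monomial at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the lower bounds of Bihan, Santos and Spaenlehauer on the number of positive solutions of sparse polynomial systems. It also gives the stronger bound $\binom{d+k}{d}$, recently obtained by Bihan and by Wang and Wang. We add one monomial at a time, and the number of solutions grows by Pascal's rule. The only tool is that a nondegenerate zero survives a small perturbation. The resulting system is the critical-point system of a single polynomial with coefficients $\pm1$.

## 1. Introduction

Consider systems of $d$ real polynomial equations in $d$ variables that involve at most $d+k+1$ monomials in total. Let $\Xi_{d,k}$ be the largest possible number of nondegenerate solutions of such a system in $\mathbb R_{>0}^d$. A solution is *nondegenerate* if the Jacobian matrix is invertible there.

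Define the Delannoy numbers $D_{i,j}$ for $i,j\ge0$, and the numbers $F_{i,j}$ for $i,j\ge 1$, by

$$
D_{i,j}=\sum_{\ell=0}^{\min(i,j)}\frac{(i+j-\ell)!}{(i-\ell)!\,(j-\ell)!\,\ell!},
\qquad
F_{i,j}=D_{i,j}+D_{i-1,j-1}.
$$

As in [BSS], put $F_{i,0}=1$. The main theorem of Bihan, Santos and Spaenlehauer, together with its asymptotic form, is the following [BSS, Corollary 6.9, Remark 6.10 and Theorem 7.2].

**Theorem 1.** *Let $i,j\ge1$, and assume $i\geq 2$ in (1). Then*

$$\Xi_{2i-1,2j}\ge F_{i,j},\tag{1}$$

$$\Xi_{2i-1,2j-1}\ge \frac{j}{i+j}\,F_{i,j},\tag{2}$$

$$\Xi_{2i,2j}\ge \frac{i+1}{i+j+1}\,F_{i+1,j},\tag{3}$$

$$\Xi_{2i,2j-1}\ge 2F_{i,j-1}.\tag{4}$$

*Moreover, for all $d,k\ge1$,*

$$
\liminf_{n\to\infty}\,(\Xi_{dn,kn})^{1/n}\ \ge\
\left(\frac{\sqrt{d^2+k^2}+k}{d}\right)^{d/2}
\left(\frac{\sqrt{d^2+k^2}+d}{k}\right)^{k/2}.\tag{5}
$$

The hypothesis $i\ge2$ in (1) appears in [BSS, Corollary 6.9] but is omitted from the introduction of that paper. It is necessary: $F_{1,j}=2j+2$, whereas $\Xi_{1,2j}\le 2j+1$ by Descartes' rule of signs.

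### The best known results

Bihan [B] and, independently, Wang and Wang [WW] recently proved that

$$\Xi_{d,k}\ \ge\ \binom{d+k}{d}.\tag{6}$$

This supersedes Theorem 1 and is the best known general lower bound. Wang and Wang also show that $\Xi_{2,2}=8$. There are thus three known routes to Theorem 1.

* The proof in [BSS] uses Viro's method for regular triangulations, Gale duality, and an enumeration of certain facets of cyclic polytopes.
* The proof in [B] uses Viro's method for complete intersections. A criterion for mixed cells reduces the construction to a monotone interpolation problem, which is solved by induction on the dimension.
* The proof in [WW] is the simplest of the three. It starts from a finite-difference system whose exponents are logarithms, and finds solutions by polynomial interpolation. It proves nondegeneracy using Rolle's theorem, a degree count and residues. Finally it perturbs the exponents to rational numbers and clears denominators.

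All three also use the persistence of nondegenerate zeros under small perturbations.

### What is new

We prove (6), and hence Theorem 1, from that persistence principle alone. No polyhedra, interpolation or bounds on numbers of zeros are needed. The exponents are integers throughout, and nondegeneracy is inherited from one step to the next. The whole construction is Lemma 3 below.

The proof also gives the following sharper statement, which to my knowledge is new. We write $x^w=x_1^{w_1}\cdots x_d^{w_d}$.

**Theorem 2.** *For all $d\ge1$ and $n\ge0$ there are distinct vectors $w^{(0)},\dots,w^{(n)}\in\mathbb Z_{>0}^d$ such that*

$$P=x^{w^{(n)}}-x^{w^{(n-1)}}+\dots+(-1)^n x^{w^{(0)}}$$

*has at least $\binom nd$ nondegenerate critical points in $(0,1)^d$.*

To see that this implies (6), take $n=d+k$. The $d$ polynomials $x_i\,\partial P/\partial x_i$ involve only the $d+k+1$ monomials of $P$. At a critical point their Jacobian matrix is $\operatorname{diag}(x)$ times the Hessian of $P$. So their nondegenerate positive zeros are exactly the nondegenerate positive critical points of $P$.

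For $d=1$ the construction is the classical way to attain Descartes' bound, by adding one term of very high degree at a time. A high power acts as a wall, as in the penalty methods of optimization. Rapidly growing exponents, alternating signs and a recursive binomial count also appear in Bihan's construction [B, Section 5].

The papers [B] and [WW] show in addition that their systems have *exactly* $\binom{d+k}{d}$ positive solutions. This plays no role in the lower bounds. We do not claim it for our systems, and we have left it out of the comparison above.

## 2. Proof of Theorem 2

We use the following standard form of the implicit function theorem.

**Persistence.** *Let $U\subset\mathbb R^r$ be open, and let $\Phi_L,\Phi:U\to\mathbb R^r$ be $C^1$ maps. Suppose that $\Phi_L\to\Phi$ as $L\to\infty$, locally uniformly together with first derivatives. If $p$ is a nondegenerate zero of $\Phi$, then for large $L$ the map $\Phi_L$ has a nondegenerate zero $p_L$, with $p_L\to p$.*

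Indeed, let $T_L(z)=z-D\Phi(p)^{-1}\Phi_L(z)$. On a small closed ball about $p$ we have $\|DT_L\|\le\frac12$ for all large $L$, and $T_L(p)\to p$. So $T_L$ is eventually a contraction of this ball, and its fixed point $p_L$ tends to $p$. The matrix $D\Phi_L=D\Phi(p)(I-DT_L)$ is invertible on the ball.

The idea of the construction is visible in one variable. Let $f$ be a polynomial with $f(1)>0$, and consider $g=Lt^L-f$ for large $L$. Away from $t=1$ the new term is negligible, so the simple roots of $f$ in $(0,1)$ survive. Near $t=1$ the new term shoots up. This creates one more root and makes $g(1)>0$, so the step can be repeated. In $d$ variables, a single monomial does this along a whole chain of faces of the unit cube.

Fix $d\ge1$. For $0\le r\le d$ let

$$C_r=(0,1)^r\times\{1\}^{d-r},$$

with coordinates $x_1,\dots,x_r$. Thus $C_0$ is a single point and $C_d$ is the open cube. Let $f=(f_1,\dots,f_d)$ be a tuple of real polynomials in $x_1,\dots,x_d$. Call a point $p\in C_r$ *good for $f$* if

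* **(a)** $p$ is a nondegenerate zero of the restriction of $(f_1,\dots,f_r)$ to $C_r$, and
* **(b)** $f_{r+1}(p)>0$.

Condition (a) is empty for $r=0$, and condition (b) is empty for $r=d$.

**Lemma 3.** *For $0\le r\le d$, let $Z_r\subset C_r$ be a finite set of points that are good for $f$. Then there is $a\in\mathbb Z_{>0}^d$, with $a_1$ as large as we like, such that the tuple*

$$g_i=a_i\,x^a-f_i\qquad(1\le i\le d)$$

*has one good point in $C_0$ and at least $|Z_r|+|Z_{r-1}|$ good points in $C_r$ for each $1\le r\le d$.*

*Proof.* Put $Z_0'=C_0$. For $r=1,\dots,d$ in turn, we choose $a_r$ and a set $Z_r'\subset C_r$ of $|Z_r|+|Z_{r-1}|$ points so that $g$ satisfies (a) on $Z_r'$ and (b) on $Z_{r-1}'$. These requirements concern only $g_1,\dots,g_r$ with $x_{r+1}=\dots=x_d=1$. They are therefore unaffected by the later choices of $a_{r+1},\dots,a_d$.

At stage $r$, set $x_{r+1}=\dots=x_d=1$ and write

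$$u=(x_1,\dots,x_{r-1}),\qquad t=x_r,\qquad m(u)=\prod_{i<r}x_i^{a_i},\qquad L=a_r.$$

The system $g_1=\dots=g_r=0$ reads

$$f_i(u,t)=a_i\,m(u)\,t^L\quad(i<r),\qquad\qquad f_r(u,t)=m(u)\,L\,t^L.\tag{$*$}$$

We show that every sufficiently large integer $L$ works.

*Solutions from $Z_r$.* As $L\to\infty$, the right-hand sides of $(*)$ and their first derivatives tend to $0$ locally uniformly on $C_r$. By persistence, each point of $Z_r$ is a limit of nondegenerate solutions of $(*)$ in $C_r$.

*Solutions from $Z_{r-1}$.* Use $y=Lt^L\in(0,\infty)$ as a coordinate in place of $t$. Locally uniformly in $y$,

$$t=(y/L)^{1/L}\to1,\qquad \frac{dt}{dy}=\frac{t}{Ly}\to0.$$

Since $t^L=y/L$, the system $(*)$ in the coordinates $(u,y)$ tends, with its first derivatives, to

$$f_i(u,1)=0\quad(i<r),\qquad\qquad f_r(u,1)=m(u)\,y.$$

Each point $(u,1)\in Z_{r-1}$ gives a solution of this limit system, and $y=f_r(u,1)/m(u)$ is positive by (b). The Jacobian matrix is block triangular, and it is invertible by (a) and because $m(u)>0$. Persistence gives nondegenerate solutions $(u_L,y_L)\to(u,y)$ of $(*)$. For large $L$ we have $0<y_L<L$, that is, $0<t<1$. So in the original coordinates these solutions lie in $C_r$ and tend to $(u,1)$.

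The solutions we have found tend to distinct points of $Z_r\cup Z_{r-1}$, so they are distinct for large $L$. Let $Z_r'$ be the set of them. Finally, on the finite set $Z_{r-1}'$, which is already fixed, $g_r=L\,m(u)-f_r(u,1)$ is positive for large $L$. ∎

*Proof of Theorem 2.* We construct polynomials $P_n$ of the stated form such that the tuple $(x_i\,\partial P_n/\partial x_i)_{i}$ has at least $\binom nr$ good points in $C_r$ for every $0\le r\le d$.

For $n=0$ take $P_0=x_1\cdots x_d$, for which the point of $C_0$ is good. Given $P_n$, apply Lemma 3 to $f_i=x_i\,\partial P_n/\partial x_i$ with $a_1>\deg P_n$, and put

$$P_{n+1}=x^a-P_n.$$

Then $x_i\,\partial P_{n+1}/\partial x_i=a_ix^a-f_i=g_i$, and Pascal's rule $\binom nr+\binom n{r-1}=\binom{n+1}r$ completes the induction. The case $r=d$ is the theorem. ∎

## 3. Proof of Theorem 1

Write $B(d,k)=\binom{d+k}{d}$. We have proved that $\Xi_{d,k}\ge B(d,k)$, so it remains only to compare numbers. A comparison with the earlier bounds is made in [B, Section 6]. We give a direct one to keep the proof self-contained.

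**Inequality (3).** For $i,j\ge1$ and $0\le\ell\le\min(i,j)$, put

$$c_\ell=\frac{(i+j-\ell-1)!}{(i-\ell)!\,(j-\ell)!\,\ell!}.$$

The definition of the Delannoy numbers gives

$$D_{i,j}=\sum_\ell(i+j-\ell)\,c_\ell,\qquad D_{i-1,j}=\sum_\ell(i-\ell)\,c_\ell,\qquad D_{i-1,j-1}=\sum_\ell \ell\, c_\ell .$$

Hence $\frac{i}{i+j}F_{i,j}=i\sum_\ell c_\ell=D_{i-1,j}+D_{i-1,j-1}$. Replacing $i$ by $i+1$ gives the equality in

$$\frac{i+1}{i+j+1}\,F_{i+1,j}=D_{i,j}+D_{i,j-1}\le B(2i,2j)\qquad(i,j\ge1).\tag{7}$$

For the inequality, note that $D_{i,j}$ counts the paths from $(0,0)$ to $(i,j)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. The index $\ell$ in its definition is the number of diagonal steps. Encode the three steps by $\mathtt{EE}$, $\mathtt{NN}$ and $\mathtt{ENEN}$ respectively. This encoding is injective.

A path to $(i,j)$ becomes a word with $2i$ letters $\mathtt E$ and $2j$ letters $\mathtt N$, whose first $\mathtt E$ is in an odd position. Encode a path to $(i,j-1)$ in the same way and add an $\mathtt N$ at each end. This gives a word with the same letter counts, whose first $\mathtt E$ is in an even position. There are $B(2i,2j)$ words with these letter counts. This proves (7), and hence (3).

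**Inequality (1).** For $i\ge2$, apply (7) with $i-1$ in place of $i$:

$$F_{i,j}\le\frac{i+j}{i}\,B(2i-2,2j)\le\frac{2i+2j-1}{2i-1}\,B(2i-2,2j)=B(2i-1,2j).\tag{8}$$

**Inequality (2).** For $i\ge2$, (8) gives

$$\frac{j}{i+j}\,F_{i,j}\le\frac{2j}{2i+2j-1}\,B(2i-1,2j)=B(2i-1,2j-1).$$

For $i=1$ we have $\frac{j}{j+1}F_{1,j}=2j=B(1,2j-1)$.

**Inequality (4).** For $i,j\ge2$, (8) and Pascal's rule give

$$2F_{i,j-1}\le2B(2i-1,2j-2)\le B(2i,2j-2)+B(2i-1,2j-1)=B(2i,2j-1).$$

For $j=1$ we have $2F_{i,0}=2\le B(2i,1)$. For $i=1$ and $j\ge2$ we have $2F_{1,j-1}=4j\le j(2j+1)=B(2,2j-1)$.

**Inequality (5).** By Stirling's formula,

$$\lim_{n\to\infty}B(dn,kn)^{1/n}=\Big(1+\frac kd\Big)^{d}\Big(1+\frac dk\Big)^{k}.$$

This exceeds the right-hand side of (5), because

$$\frac{\sqrt{d^2+k^2}+k}{d}<1+\frac{2k}{d}<\Big(1+\frac kd\Big)^2,$$

and the same holds with $d$ and $k$ exchanged. ∎
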